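# A short proof of the boundary theorems for the complex k-Brjuno and Wilton functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Marmi, Petrykiewicz and Schindler, extending work of Marmi, Moussa and Yoccoz, constructed the complex $k$-Brjuno and Wilton functions and determined their boundary behaviour. We give a short, self-contained proof of their main theorem, without transfer operators or complex continued fractions. Each function is a series with one term for each rational $p/q$, concentrated at scale $q^{-2}$. We estimate the terms separately and add the estimates using only the spacing of fractions. The proof also gives the asymptotics of the complex Wilton function at rationals, and shows that the Diophantine hypothesis in the theorem is necessary.

## 1. Introduction

### Definitions

Fix an integer $k\ge1$ and a sign $s=\pm1$. For irrational $x$ put $x_0=\{x\}$, $x_{n+1}=\{1/x_n\}$ and $\beta_{n-1}=x_0\cdots x_{n-1}$, with $\beta_{-1}=1$. Let
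$$
F(x)=\sum_{n\ge0}s^n\beta_{n-1}^k\log(1/x_n).\tag{1}
$$
For $s=1$ this is the $k$-Brjuno function $B_k$. For $(k,s)=(1,-1)$ it is the Wilton function $W$, whose points of convergence are the *Wilton numbers*.

Consider the matrices
$$
g=\begin{pmatrix}a&p\\c&q\end{pmatrix}
=\begin{pmatrix}1&m_0\\0&1\end{pmatrix}
\begin{pmatrix}0&1\\1&m_1\end{pmatrix}\cdots
\begin{pmatrix}0&1\\1&m_n\end{pmatrix},
$$
where $n\ge0$, $m_0\in\mathbb Z$ and $m_1,\dots,m_n\ge1$ are integers. They act by $gt=[m_0;m_1,\dots,m_n+t]$. We have $0\le c\le q$ and $\varepsilon:=\det g=(-1)^n$. Put $\varphi(z)=-\frac1\pi\operatorname{Li}_2(1/z)$ and
$$
L_g\varphi(z)=\varepsilon^{k+1}(a-cz)^k\Bigg[\varphi(g^{-1}z)-\sum_{j=0}^k\frac{\varphi^{(j)}(-q/c)}{j!}\Big(\frac{\varepsilon}{c(a-cz)}\Big)^j\Bigg].\tag{2}
$$
When $c=0$ this means $\varphi(z-p)$. On the upper half-plane $\mathbb H$ define
$$
\mathcal F(z)=\lim_{M\to\infty}\sum_{g:\,|m_0|\le M}s^nL_g\varphi(z).\tag{3}
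$$
For $s=1$ this is the complex $k$-Brjuno function $\mathcal B_k$ of [LMPS, §7]. For $(k,s)=(1,-1)$ it is the complex Wilton function $\mathcal W$. The symmetric summation is the convention of [MMY, §2.2.2]. We prove the convergence below.

Throughout, $r=p/q$ is in lowest terms with $q\ge1$. Its Farey parents are $p'/q'<r<p''/q''$, so $p=p'+p''$ and $q=q'+q''$. If $q=1$, take $(p',q')=(p-1,1)$ and $(p'',q'')=(1,0)$. Finally, set
$$
A_0(\theta)=-\operatorname{Li}_2(-\theta),\qquad
A_j(\theta)=\frac1j\Big[\log(1+\theta)+\sum_{l=1}^{j-1}\frac{1-(1+\theta)^{-l}}{l}\Big]\quad(j\ge1).
$$

### The theorem

**Theorem 1.**

1. *The function $\mathcal F$ is holomorphic and $1$-periodic on $\mathbb H$, and $\mathcal F=\lim_{M\to\infty}\sum_{|r|\le M}\mathcal F_r$, where*
$$
\begin{aligned}
\mathcal F_r(z)=-\frac1\pi\Bigg\{&(p''-q''z)^k\operatorname{Li}_2\Big(\frac{p''-q''z}{qz-p}\Big)-s\,(q'z-p')^k\operatorname{Li}_2\Big(\frac{p'-q'z}{qz-p}\Big)\\
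&+\sum_{j=0}^k\frac{(p''-q''z)^{k-j}A_j(q''/q)-s\,(q'z-p')^{k-j}A_j(q'/q)}{q^j}\Bigg\}.
\end{aligned}\tag{4}
$$

2. *The function $\operatorname{Re}\mathcal B_k$ is bounded and extends continuously to $\mathbb H\cup(\mathbb R\setminus\mathbb Q)$. For each rational $r$, the difference $\operatorname{Re}\mathcal B_k(z)-q^{-k}\arg(z-r)$ has a limit as $z\to r$ in this set. In particular, the boundary function is continuous at every irrational and has a decreasing jump of $\pi/q^k$ at $p/q$.*

3. *Let $x$ be irrational.*

   (a) *If (1) converges, then $\operatorname{Im}\mathcal F(x+w)\to F(x)$ as $w\to0$ in any region $\{w\in\mathbb H:\operatorname{Im}w\ge\kappa|\operatorname{Re}w|^R\}$ with $\kappa,R>0$.*

   (b) *Let $0<\rho<k/2$, and suppose that*
$$
q^{k/\rho-1}\operatorname{dist}(qx,\mathbb Z)\to\infty\qquad(q\to\infty).\tag{5}
$$
*Then (1) converges, and the same limit holds in $V_\rho=\{w\in\mathbb H:\operatorname{Im}w\ge\exp(-|\operatorname{Re}w|^{-\rho})\}$.*

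Every Diophantine number satisfies (5) for small $\rho$, and $V_\rho$ is tangent to $\mathbb R$ to infinite order.

This contains Theorem 1.1 of [LMPS], with part 3 in the precise form of their Theorem 7.7. We use the numbering of the arXiv version, which has three relevant misprints.

- In its series for $\mathcal B_k$, the term of index $0$ has a zero denominator. It must be read with the coefficient $A_0$.
- In its series for $\mathcal W$, the last term should be $\frac1q\log\frac{(q+q')(q+q'')}{q^2}$, as (4) gives. This agrees with the authors' corrected formula, reproduced in [BLM].
- Its Theorem 7.7 has the limit $-W(x)$. The sign in its Theorem 1.1, used above, is the correct one.

### Previous work

For $\mathcal B_1$ the theorem is due to Marmi, Moussa and Yoccoz [MMY]. Lee, Marmi, Petrykiewicz and Schindler [LMPS] adapted that proof to $\mathcal B_k$ and $\mathcal W$, referring to [MMY] for several steps. I know of no other proof.

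Their method extends the operator $f(x)\mapsto x^kf(1/x)$ to hyperfunctions and bounds its spectral radius. It then tiles a strip by means of a complex continued fraction algorithm, and expands the iterates of the operator on each tile. Part 3 needs, in addition, a comparison with finite Brjuno or Wilton sums at rationals.

We keep two ideas from those papers: viewing $L_g\varphi$ as a Cauchy transform, and applying the inversion formula for $\operatorname{Li}_2$ to a pair of terms attached to the same rational. The splitting around one critical convergent in §5 resembles the treatment of local averages of $B_1$ and $W$ by Balazard and Martin [BM1, BM2]. No result of these papers is used in our proofs.

### What is new

We order the series by the denominator $q$, rather than by the length $n$ of the continued fraction, and estimate it term by term. Lemmas 4 and 5 below then replace all of the machinery just described. One argument covers all $k$ and both signs. In particular it proves part 3 for $\mathcal B_k$, which [LMPS] expected but did not prove. It also gives two complements that I have not found in the literature.

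**Theorem 2.**

(i) *For each rational $r$ there is $C_r\in\mathbb C$ such that, as $z\to r$ non-tangentially,*
$$
\mathcal W(z)=\frac1{\pi q}\log^2\big(-iq^2(z-r)\big)+C_r+o(1).
$$

(ii) *For $0<\rho<k/2$, condition (5) is also necessary for the conclusion of Theorem 1(3b).*

Part (i) addresses the question about rational points raised in [LMPS, §7.1.2].

### Notation and classical facts

Let $\overline{\mathbb H}=\mathbb H\cup\mathbb R$, with $\arg\in[0,\pi]$ there. Logarithms are otherwise principal. Implied constants depend only on $k$ unless indicated.

Write $r_n=p_n/q_n$ for the convergents of an irrational $x$, and $d_n=|x-r_n|$. We use the following facts [HW, Ch. X].

- We have $\beta_{n-1}=1/(q_n+q_{n-1}x_n)$, $\;q_{n+2}\ge2q_n$ and $1/(2q_nq_{n+1})<d_n<1$.
- (Legendre) If $|x-p/q|<1/(2q^2)$, then $p/q$ is a convergent of $x$.
- Each rational $r$ has exactly two finite expansions, one with $n$ even and one with $n$ odd. Their matrices are, respectively,
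$$
g_+=\begin{pmatrix}p''&p\\q''&q\end{pmatrix},\qquad g_-=\begin{pmatrix}p'&p\\q'&q\end{pmatrix}.
$$

The dilogarithm extends continuously from the upper half-plane to its closure, and likewise from the lower one. It satisfies [Z]
$$
\operatorname{Li}_2(w)+\operatorname{Li}_2(1/w)=-\tfrac12\log^2(-w)-\tfrac{\pi^2}6\qquad(w\notin[0,\infty)).\tag{6}
$$

## 2. The series: proof of part 1

Define $f_g$ on $\mathbb R$ by
$$
f_g(gt)=(q+ct)^{-k}\log(1/t)\qquad(0<t<1),
$$
and $f_g=0$ elsewhere. At an irrational $x$, the value $f_g(x)$ vanishes unless $m_0,\dots,m_n$ are the first partial quotients of $x$. In that case $s^nf_g(x)$ is the $n$th term of (1).

Since $gt-p/q=\varepsilon t/(q(q+ct))$ and $|(gt)'|=(q+ct)^{-2}$, we have
$$
\operatorname{supp}f_g\subset[p/q-q^{-2},\,p/q+q^{-2}],\qquad \|f_g\|_1\le q^{-k-2}.\tag{7}
$$

**Lemma 3.** *For $z\in\mathbb H$, with $\ell=\varepsilon(a-cz)$,*
$$
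L_g\varphi(z)=\frac1\pi\int_{\mathbb R}\frac{f_g(u)}{u-z}\,du
=-\frac\varepsilon\pi\Big[\ell^k\operatorname{Li}_2\Big(\frac{a-cz}{qz-p}\Big)+\sum_{j=0}^k\frac{\ell^{k-j}}{q^j}A_j(c/q)\Big].
$$

*Proof.* Expanding in powers of $1/w$ shows that
$$
\varphi(w)=\frac1\pi\int_0^1\frac{\log(1/t)}{t-w}\,dt.\tag{8}
$$
This settles the case $c=0$, since $A_j(0)=0$.

For $c>0$ put $w=g^{-1}z=(qz-p)/(a-cz)$ and $w_0=-q/c$. Then $w-w_0=\varepsilon/(c(a-cz))$. So the bracket in (2) is $\varphi(w)$ minus its Taylor polynomial of degree $k$ at $w_0$. The same Taylor remainder for the function $w\mapsto1/(t-w)$ is
$$
\Big(\frac{w-w_0}{t-w_0}\Big)^{k+1}\frac1{t-w}
=\frac{\varepsilon^{k+1}}{(a-cz)^k(q+ct)^{k+2}(gt-z)},
$$
because $(a-cz)(t-w)=(q+ct)(gt-z)$. Insert this in (8) and substitute $u=gt$ to get the first equality.

For the explicit expression, put $\theta=c/q$. By (8),
$$
\frac{\pi\varphi^{(j)}(-q/c)}{j!\,c^j}=q^{-j}\int_0^1\frac{\theta\log(1/t)}{(1+\theta t)^{j+1}}\,dt=q^{-j}A_j(\theta).
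$$
For $j=0$ the last value is the definition of $\varphi$. For $j\ge1$, integration by parts turns the integral into $\frac1j\sum_{l=0}^{j-1}\int_0^1\theta(1+\theta t)^{-l-1}dt=A_j(\theta)$. Now substitute in (2). ∎

For fixed $m_0$ there are $O(q)$ matrices with a given $q$, so $\sum\|f_g\|_1\ll\sum_q q^{-k-1}<\infty$. Hence $\sum s^nf_g$ converges to $F$ in $L^1(m_0,m_0+1)$. Lemma 3 and the partial fraction expansion of the cotangent give
$$
\mathcal F(z)=\lim_{M\to\infty}\sum_{|m|\le M}\frac1\pi\int_0^1\frac{F(u)\,du}{u+m-z}=\int_0^1F(u)\cot\pi(u-z)\,du.\tag{9}
$$
Thus $\mathcal F$ is holomorphic, $1$-periodic, and bounded for $\operatorname{Im}z\ge1$.

By Lemma 3, the expression (4) equals $L_{g_+}\varphi+sL_{g_-}\varphi$. For integer $M$, the truncations $|m_0|\le M$ and $|r|\le M$ differ only by matrices with $m_0\in\{M,-M-1\}$. Their total contribution is $O_z(1/M)$. This proves part 1. ∎

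**Localization.** By periodicity, it remains to work in the rectangle
$$
K=\{|\operatorname{Re}z|\le1,\ 0\le\operatorname{Im}z\le1\},
$$
and at boundary points in $[-\frac12,\frac12]$. Write $\sum'$ for a sum over rationals with $|r|\le2$. Then
$$
\mathcal F=\Phi+{\sum}'\mathcal F_r,\tag{10}
$$
where $\Phi$ is holomorphic in the strip $|\operatorname{Re}z|<2$ and real on $(-2,2)$.

Indeed, the terms of (9) with $|m|\ge4$, taken in pairs $\pm m$, sum to such a function. The other matrices omitted from $\sum'$ contribute the Cauchy transform of a real integrable function that vanishes on $(-2,2)$.

## 3. Two estimates

The first estimate describes a single term. For $\zeta\in\overline{\mathbb H}\setminus\{0\}$ put
$$
\Lambda(\zeta)=\frac{(\log\zeta-i\pi)^2-s\log^2\zeta}{2\pi}
=\begin{cases}-i\log\zeta-\frac\pi2,&s=1,\\[2pt] \frac1\pi\log^2(-i\zeta)-\frac\pi4,&s=-1.\end{cases}
$$

**Lemma 4.** *Let $\zeta=q^2(z-r)$. The function $q^k\mathcal F_r(z)-\Lambda(\zeta)$ extends continuously to $\overline{\mathbb H}$. Uniformly in $r$,*
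$$
q^k\mathcal F_r(z)=\begin{cases}\Lambda(\zeta)+O(1),&0<|\zeta|\le2,\\ O(1/|\zeta|),&|\zeta|\ge2.\end{cases}
$$

*Proof.* The bound for $|\zeta|\ge2$ follows from (7) and the integral in Lemma 3.

In that lemma, $\ell=(1-\theta\varepsilon\zeta)/q$ with $\theta=c/q$. Hence
$$
q^k\mathcal F_r(z)=H_{q''/q}(\zeta)-sH_{q'/q}(-\zeta),
$$
where
$$
H_\theta(\zeta)=-\frac1\pi\Big[(1-\theta\zeta)^k\operatorname{Li}_2\Big(\frac1\zeta-\theta\Big)+\sum_{j=0}^kA_j(\theta)(1-\theta\zeta)^{k-j}\Big].
$$
By (6), as $\zeta\to0$ through non-real values,
$$
H_\theta(\zeta)-\frac{\log^2(-\zeta)}{2\pi}=\frac\pi6-\frac1\pi\sum_{j=0}^kA_j(\theta)+O\big(|\zeta|\log^2|\zeta|\big),
$$
uniformly for $\theta\in[0,1]$. So the left side extends from either half-plane to a jointly continuous function of $\theta\in[0,1]$ and of $\zeta$ in the closed half-plane, including $\zeta=0$. By compactness it is bounded for $|\zeta|\le2$. Since $\log(-\zeta)=\log\zeta-i\pi$ on $\mathbb H$, the lemma follows. ∎

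The second estimate adds up the terms.

**Lemma 5.** *Uniformly for $z\in K$ and $Q\ge1$,*
$$
{\sum_{q\ge Q}}'\ \frac{q^{-k}}{1+q^2|z-r|}\ll\frac{\log 2Q}{Q^k},
\qquad\qquad
{\sum_{\substack{q\ge Q\\ q^2|z-r|<1}}}'\ q^{-k}\ll\frac1{Q^k}.
$$

*Proof.* Distinct fractions with $Q\le q<2Q$ are more than $1/(4Q^2)$ apart. So for each integer $j\ge0$, only $O(1)$ of them satisfy $j\le Q^2|\operatorname{Re}z-r|<j+1$. Only $j\le3Q^2$ occurs in the first sum, and only $j=0$ in the second. These fractions therefore contribute $O(Q^{-k}\log2Q)$ and $O(Q^{-k})$, respectively. Add these bounds for $Q,2Q,4Q,\dots$. ∎

## 4. The real part: proof of part 2

Let $s=1$. Then $\operatorname{Re}\Lambda(\zeta)=\arg(z-r)-\pi/2$ is bounded, so Lemma 4 gives
$$
|\operatorname{Re}\mathcal F_r(z)|\ll\frac{q^{-k}}{1+q^2|z-r|}.
$$
By Lemma 5, the real part of (10) converges uniformly on $K\setminus\mathbb Q$ to a bounded function.

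By Lemma 4 again, each $\operatorname{Re}\mathcal F_r$ is $q^{-k}\arg(z-r)$ plus a function continuous on $\overline{\mathbb H}$. Uniform convergence lets us take limits term by term. This gives the continuous extension and the stated limit at each rational. Finally, $\arg(x-r)$ drops from $\pi$ to $0$ as $x$ increases through $r$. ∎

## 5. The imaginary part: proof of part 3

We have $\operatorname{Im}\Lambda(\zeta)=\sigma(\zeta)\log(1/|\zeta|)$, where
$$
\sigma(\zeta)=1\quad(s=1),\qquad \sigma(\zeta)=1-\tfrac2\pi\arg\zeta\quad(s=-1).
$$
Note that $|\sigma|\le1$, with equality on the real axis. We isolate the singular part of $\operatorname{Im}\mathcal F_r$ by putting
$$
\psi_r(z)=\frac{\sigma(z-r)}{q^k}\,\log^+\frac1{4q^2|z-r|}.
$$
Lemma 4 gives $|\operatorname{Im}\mathcal F_r-\psi_r|\ll q^{-k}/(1+q^2|z-r|)$. By Lemma 5, the function
$$
E=\operatorname{Im}\Phi+{\sum}'(\operatorname{Im}\mathcal F_r-\psi_r)
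$$
is therefore continuous on $K\setminus\mathbb Q$, and
$$
\operatorname{Im}\mathcal F(z)=E(z)+{\sum}'\psi_r(z)\qquad(z\in K\cap\mathbb H).\tag{11}
$$

Fix an irrational $x\in[-\frac12,\frac12]$. Its convergents lie in $[-1,1]$. By Lemma 3, $\operatorname{Im}\mathcal F_r$ is the Poisson integral of $f_{g_+}+sf_{g_-}$, a function continuous at $x$. So $\operatorname{Im}\mathcal F_r(x)$ is the $n$th term of (1) if $r=r_n$, and is $0$ if $r$ is not a convergent. In the latter case $\psi_r(x)=0$ too, by Legendre's theorem. Since $\operatorname{Im}\Phi(x)=0$, we get
$$
F(x)=E(x)+\sum_{n\ge0}\psi_{r_n}(x),\tag{12}
$$
and this series converges exactly when (1) does.

It remains to compare the elementary sums in (11) and (12).

**Proposition 6.** *Suppose that (1) converges at $x$. For $z\in\mathbb H$ near $x$, put*
$$
\delta=|z-x|,\qquad y=\operatorname{Im}z,\qquad Q=1/(2\sqrt\delta),
$$
*and define $N$ by $q_N\le Q<q_{N+1}$. Then, as $z\to x$ in $\mathbb H$,*
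$$
\operatorname{Im}\mathcal F(z)=F(x)+\psi_{r_N}(z)+O\big(\delta^{k/2}\log(1/y)\big)+o(1).\tag{13}
$$

*Proof.* Put $\eta_n=q_n^{-k}\log(e/d_n)$. The terms of (12) tend to $0$, so
$$
0<\eta_n\le|\psi_{r_n}(x)|+q_n^{-k}\log(4eq_n^2)\longrightarrow0.\tag{14}
$$

*Denominators $q>Q$.* We have $|\psi_r(z)|\le q^{-k}\log(1/y)$, and $\psi_r(z)=0$ unless $q^2|z-r|<1$. By Lemma 5, these terms contribute $O(\delta^{k/2}\log(1/y))$ to (11).

*Denominators $q\le Q$.* If $\psi_r(z)\ne0$, then
$$
|x-r|<\delta+\frac1{4q^2}\le\frac1{2q^2}.
$$
By Legendre's theorem, $r$ is one of $r_0,\dots,r_N$.

For $n<N$ we have
$$
\frac{2\delta}{d_n}<\frac{q_nq_{n+1}}{Q^2}\le\frac{q_n}Q\le1.
$$
So the segment from $x$ to $z$ stays at distance at least $d_n/2$ from $r_n$, and
$$
|\log(z-r_n)-\log(x-r_n)|\le 2\delta/d_n\le q_n/Q.
$$
Thus each of the factors $\sigma$ and $\log^+$ in $\psi_{r_n}$ changes by at most $q_n/Q$ between $x$ and $z$. The first is bounded by $1$, and the second is at most $\log(1/d_n)$ at $x$. Therefore
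$$
\sum_{n<N}|\psi_{r_n}(z)-\psi_{r_n}(x)|\le\sum_{n<N}\eta_n\frac{q_n}Q .
$$
Each weight $q_n/Q$ tends to $0$ as $z\to x$, and the weights sum to at most $4$ because $q_{n+2}\ge2q_n$. By (14), the right side tends to $0$.

Finally, $N\to\infty$, so $E(z)+\sum_{n<N}\psi_{r_n}(x)\to F(x)$ by (12). Together with (11), this proves (13). ∎

Now let $z=x+w$ with $\operatorname{Im}w\ge h(|\operatorname{Re}w|)$, where $h$ is positive and increasing on $(0,\infty)$. Put
$$
\omega(t)=-\log\min\{t/2,\ h(t/2)\}.
$$
Either $y\ge\delta/2$, or $|\operatorname{Re}w|\ge\delta/2$ and then $y\ge h(\delta/2)$. So $\log(1/y)\le\omega(\delta)$.

Likewise, either $|z-r_N|\ge d_N/2$, or $|\operatorname{Re}w|\ge d_N/2$ and then $|z-r_N|\ge y\ge h(d_N/2)$. So $|\psi_{r_N}(z)|\le q_N^{-k}\omega(d_N)$.

Hence (13) gives
$$
|\operatorname{Im}\mathcal F(z)-F(x)|\ll\delta^{k/2}\omega(\delta)+q_N^{-k}\omega(d_N)+o(1).\tag{15}
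$$

**Proof of (a).** For $h(t)=\kappa t^R$ we have $\omega(t)\ll_{\kappa,R}\log(e/t)$ on $(0,1)$. The right side of (15) is then $O_{\kappa,R}\big(\delta^{k/2}\log(e/\delta)+\eta_N\big)+o(1)$, which tends to $0$.

**Proof of (b).** Condition (5) gives $q_n^{k/\rho}d_n\to\infty$. So $|\psi_{r_n}(x)|\ll_\rho q_n^{-k}\log q_n$ for large $n$, and (1) converges by (12).

For $h(t)=\exp(-t^{-\rho})$ we have $\omega(t)\ll_\rho t^{-\rho}$ on $(0,1)$. The right side of (15) is then
$$
O_\rho\Big(\delta^{k/2-\rho}+\big(q_N^{k/\rho}d_N\big)^{-\rho}\Big)+o(1),
$$
which tends to $0$. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

**(i)** We may assume $|r|\le\frac12$. Let $z\in K\cap\mathbb H$ lie in a cone $\operatorname{Im}z\ge\kappa|z-r|$, where $0<\kappa\le1$. Every other fraction $\tilde r=\tilde p/\tilde q$ satisfies
$$
\frac1{q\tilde q}\le|r-\tilde r|\le|z-r|+|z-\tilde r|\le\frac2\kappa|z-\tilde r|.
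$$
So $\tilde q^2|z-\tilde r|\ge\kappa/(2q)$, and Lemma 4 gives
$$
|\mathcal F_{\tilde r}(z)|\ll_{\kappa,q}\frac{\tilde q^{-k}}{1+\tilde q^2|z-\tilde r|}.
$$
By Lemma 5, the series (10) without its term $\mathcal F_r$ converges uniformly in the cone. It therefore has a limit at $r$. By Lemma 4, $\mathcal F(z)-q^{-k}\Lambda(q^2(z-r))$ has a finite non-tangential limit at $r$. Now take $(k,s)=(1,-1)$.

**(ii)** Suppose that (1) converges but (5) fails. Then, for some $C$, infinitely many reduced fractions satisfy $|x-p/q|\le Cq^{-k/\rho}$. Since $k/\rho>2$, all but finitely many are convergents $r_n$. Let $n\to\infty$ through these indices, and put
$$
y_n=\exp(-d_n^{-\rho}),\qquad z_n=r_n+y_n\operatorname{sgn}(x-r_n)+iy_n.
$$
For large $n$ we have $z_n-x\in V_\rho$, and $|z_n-x|\sim d_n$.

Apply Proposition 6 to $z_n$. Here $Q^2\sim1/(4d_n)$, while $q_n^2d_n\to0$ and $q_{n+1}^2d_n>\frac12$. So $N=n$ for large $n$. As in the proof of (b), the $O$-term in (13) tends to $0$ because $\rho<k/2$. But $|\sigma(z_n-r_n)|\ge\frac12$, so
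$$
|\psi_{r_n}(z_n)|\ge\frac{d_n^{-\rho}-\log(4\sqrt2\,q_n^2)}{2q_n^k}\ge\frac{C^{-\rho}}2-o(1).
$$
Hence $\operatorname{Im}\mathcal F(z_n)$ does not tend to $F(x)$. ∎
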